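\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbt}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sph}{\bbs^{d-1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\title[Stable non-uniqueness for the Kolmogorov-Vicsek equation]{Stable non-uniqueness for the Kolmogorov-Vicsek equation with local orientational interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic Kolmogorov-Vicsek equation, in which particles align with the direction $J/|J|$ of their local flux. The known uniqueness theorem requires $J$ to stay away from zero. We show that this assumption cannot be removed, even for generic smooth data. In every dimension $d\ge2$, for every noise strength and every smooth positive interaction frequency, there is a non-empty open set of smooth positive initial data, with nowhere vanishing flux, for which the flux vanishes in finite time on a piece of spacelike hypersurface. The solution is unique in the past of this hypersurface and has at least $d$ classical continuations beyond it. Each of these data has a continuum of global weak solutions. Such open sets occur arbitrarily close in $L^1$ to every smooth positive state with non-vanishing flux.
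\end{abstract}

\maketitle

\section{Introduction}

Since the work of Vicsek and his collaborators \cite{V}, flocking has commonly been modeled by agents that move at constant speed and turn toward the mean direction of their neighbors. Degond and Motsch \cite{DM} proposed a time-continuous version with Brownian noise and formally derived its kinetic description. When the interaction radius is small, this description is the Kolmogorov-Vicsek equation
\begin{equation}\label{main}
\begin{aligned}
&\partial_t f+\omega\cdot\nabla_x f=-\nabla_\omega\cdot(fF_o)+\mu\Delta_\omega f,\\
&F_o=\nu(\omega\cdot\Omega)(Id-\omega\otimes\omega)\Omega,\qquad
\Omega=\frac{J(f)}{|J(f)|},\qquad J(f)=\int_{\sph}\omega f\,d\omega,\\
&f(0,x,\omega)=f_0(x,\omega),\qquad x\in U,\ \omega\in\sph .
\end{aligned}
\end{equation}
Here $f$ is the density of agents with position $x$ and direction $\omega$, and $U$ is $\bbr^d$ or $\bbt^d$. The constant $\mu>0$ is the noise strength, $\nu$ is the interaction frequency, and $J(f)$ is the flux.

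The force is discontinuous at $J=0$, and the Cauchy theory has been built around avoiding this value. Gamba and Kang \cite{GK} considered \eqref{main} together with its nonlocal version, where $J$ is replaced by $K*_xJ$. They obtained global weak solutions under the a priori assumption that the flux never vanishes, and proved uniqueness on the torus among solutions whose flux is bounded away from zero. They singled out the removal of the assumption on the flux as an important open problem. In the space-homogeneous case, Figalli, Kang and Morales \cite{FKM} showed that a non-zero flux stays non-zero and that the problem is globally well posed; see also \cite{KM}. For regular kernels $K$, Briant, Diez and Merino-Aceituno \cite{BDM} proved existence and uniqueness for as long as the flux stays away from zero. If $\Omega$ is replaced by $J$ the discontinuity disappears, and we refer to \cite{BCC,BM,BF} for that model.

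It is elementary that uniqueness can fail when the initial flux vanishes identically, since a flock may emerge from the isotropic state in any direction. Such data are exceptional, however, and there are two reasons to expect generic data to behave well. First, a generic map from space-time to $\bbr^d$ vanishes only along curves, near which $1/|J|$ is integrable. Second, alignment pushes the flux away from zero, because its contribution to $\partial_t|J|$ is $\int\nu\,(1-(\omega\cdot\Omega)^2)f\,d\omega\ge0$.

This paper shows that the expectation is wrong. For an \emph{open set} of smooth data with $\inf|J(f_0)|>0$, all $d$ components of the flux vanish together on a hypersurface, and the solution branches there. This holds for all $d\ge2$, $\mu>0$ and $\nu>0$, including the standard case $\nu\equiv1$. Hence the a priori assumption of \cite{GK} is violated on an open set of data, and no generic well-posedness theorem can replace it. We know of no earlier result on loss of uniqueness for an open set of data in a Vicsek model. A singularity followed by non-uniqueness was recently exhibited for the complex Ginzburg-Landau equation in \cite{DS}.

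The mechanism is an interplay between transport and alignment. Near a front $t=p\cdot x$ with $|p|<1$, agents of direction $\omega$ contribute to the evolution of $J$ with the weight $1/(1-p\cdot\omega)$. When $|p|$ is close to $1$, a few agents moving almost with the front can turn alignment into a restoring force on the direction of a decaying flux. The flux is then steered exactly into the origin, from which it can leave in several directions.

The analysis near the front borrows from the study of singularities of wave equations. We use a foliation adapted to the solution, let high norms grow at a rate independent of their order, and recover low norms by interpolation. This is the scheme of Fournodavlos, Rodnianski and Speck \cite{FRS} and of Kadar and Li \cite{KL}; see also \cite{S}. The continuations are obtained by correcting a formal series, as in \cite{KiL,CMZ}.

In Section 2 we state the results and three standard lemmas, whose proofs are in the Appendix. Section 3 constructs the velocity profile at the front and derives the a priori estimates. Section 4 proves that the flux vanishes, and Section 5 proves non-uniqueness.

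\section{Preliminaries and Main results}

\subsection{Weak solutions}
The following conventions are used throughout.

\smallskip
$\bullet$ {\bf Hypotheses $(\mathcal H)$}: $d\ge2$, $\mu>0$, and $\nu\in C^\infty([-1,1])$ is positive.

\smallskip
$\bullet$ {\bf Notation}: $D=U\times\sph$, $\bbp_{\omega^\perp}=Id-\omega\otimes\omega$, and $B_\ell$ is the open ball of radius $\ell$ centered at $0$. For $|z|\le1$ and $J\ne0$ we set
\[
\mathsf F(\omega,z)=\nu(\omega\cdot z)\bbp_{\omega^\perp}z,\qquad F(\omega,J)=\mathsf F(\omega,J/|J|).
\]
For $\eta>0$ we fix a smooth map $\Omega_\eta:\bbr^d\to\overline B_1$ with $\Omega_\eta(J)=J/|J|$ for $|J|\ge\eta$, and put $F_\eta(\omega,J)=\mathsf F(\omega,\Omega_\eta(J))$. We write $\mathcal F$ for the closed convex hull in $L^2(\sph)$ of the fields $\mathsf F(\cdot,z)$, $|z|\le1$.

\smallskip
Let $0\le f_0\in (L^1\cap L^\infty)(D)$. A \emph{weak solution} is a function $f\ge0$ such that $f\in L^\infty(0,t;L^1\cap L^\infty)$ and $\nabla_\omega f\in L^2((0,t)\times D)$ for all $t>0$, and
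\begin{equation}\label{weak}
\int_0^\infty\!\!\int_D \big(f\partial_t\psi+f\omega\cdot\nabla_x\psi+(fF_o-\mu\nabla_\omega f)\cdot\nabla_\omega\psi\big)+\int_Df_0\psi(0)=0
\end{equation}
for all $\psi\in C_c^\infty([0,\infty)\times D)$. Here $F_o$ is measurable and, for almost every $(t,x)$,
\[
F_o(t,x,\cdot)=F(\cdot,J(f))\quad\text{if }J(f)\ne0,\qquad F_o(t,x,\cdot)\in\mathcal F\quad\text{if }J(f)=0 .
\]
If $J(f)\neq0$ almost everywhere, this is the weak formulation of \cite{GK}. On $\{J=0\}$ it is Filippov's convention \cite{F}. A solution is \emph{classical} in a region if it is $C^1$ in $(t,x)$ and $C^2$ in $\omega$, its flux does not vanish, and \eqref{main} holds pointwise there.

\subsection{Main results}
The set of data is described by a condition in one small ball.

\begin{theorem}[\bf Stable vanishing of the flux]\label{thm1}
Assume $(\mathcal H)$ and let $\Omega_0\in\sph$. There are $k\in\mathbb N$, $\theta\in(0,1)$ and $\Lambda>1$ with the following property. For every small $\ell>0$ there are $\eps_\ell>0$ and a smooth function $f_\ell^*$, defined near $\overline B_\ell\times\sph$, with
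\[
\Lambda^{-1}\le f^*_\ell\le\Lambda,\qquad J(f_\ell^*)\cdot\Omega_0>0 ,
\]
such that the assertions below hold for every $f_0$ in
\[
\mathcal O_\ell=\big\{0\le f_0\in (L^1\cap L^\infty)(D):\ f_0\in C^\infty(\overline B_\ell\times\sph),\ \|f_0-f^*_\ell\|_{C^k(\overline B_\ell\times\sph)}<\eps_\ell\big\}.
\]
There is a smooth function $T:\overline B_\ell\to(0,\infty)$ with $\sup|\nabla T|<1$ and $T(0)<\theta\ell$. With
\[
\cC=\{(t,x):t\ge0,\ t+|x|<\theta\ell\},\qquad \cC^-=\cC\cap\{t<T(x)\},\qquad \Sigma=\cC\cap\{t=T(x)\},
\]
we have:
\begin{enumerate}
\item[(i)] Problem \eqref{main} has a smooth, positive, Lipschitz solution $f^-$ in $\cC^-$, and
\[
C^{-1}(T(x)-t)\le|J(f^-)(t,x)|\le C(T(x)-t).
\]
\item[(ii)] Every weak solution with datum $f_0$ equals $f^-$ in $\cC^-$.
\end{enumerate}
\end{theorem}

In particular, no weak solution with datum in $\mathcal O_\ell$ has a continuous and nowhere vanishing flux.

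\begin{theorem}[\bf Stable non-uniqueness]\label{thm2}
The sets $\mathcal O_\ell$ can be chosen so that the following also holds for every $f_0\in\mathcal O_\ell$.
\begin{enumerate}
\item[(i)] For some $s_0>0$ there are $d$ positive Lipschitz solutions $f^1,\dots,f^d$ in $\cC\cap\{t<T(x)+s_0\}$, equal to $f^-$ in $\cC^-$ and classical off $\Sigma$, such that
\[
J(f^j)=(t-T(x))\,\xi_j(x)+O\big((t-T(x))^2\big)\qquad\text{for }t>T(x).
\]
The fields $\xi_j$ are smooth, do not vanish, and have pairwise distinct directions at each point.
\item[(ii)] Each $f^j$ extends to a global weak solution with datum $f_0$.
\item[(iii)] If $E_1,\dots,E_d\subset B_\ell$ are disjoint open sets, there is a global weak solution with datum $f_0$ that equals $f^j$ near $\Sigma\cap\{x\in E_j\}$ for each $j$. In particular, $f_0$ has a continuum of global weak solutions.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
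Let $U=\bbt^d$, and let $f^\flat$ be smooth and positive with nowhere vanishing flux, for instance a Fisher-von Mises equilibrium. For every $\eps>0$ there is a non-empty open subset of $C^\infty(D)$ consisting of positive data $f_0$ with nowhere vanishing flux and $\|f_0-f^\flat\|_{L^1}<\eps$, each of which has a continuum of weak solutions that differ before time $\eps$. These data are bounded in $L^\infty$ uniformly in $\eps$.
\end{corollary}

\begin{remark}
The branching does not depend on the convention at $J=0$, since the flux of $f^j$ vanishes only on $\Sigma$. Being Lipschitz, every $f^j$ obeys the chain rule, so local entropy identities do not distinguish between them. Each is also selected by an arbitrarily weak external field: by Lemma \ref{lem-speed} below, $f^j$ is the only solution in its domain of the equation with force $F_\eta(\omega,J(f)+H)$, where $H=\eta J(f^j)/|J(f^j)|$.
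\end{remark}

\subsection{Calculus on the sphere and three standard lemmas}
Let $D_0=\bbt^d\times\sph$. The rotation fields $R_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i}$ are divergence free, span the tangent spaces of the sphere, and commute with $\Delta_\omega=\sum_{i<j}R_{ij}^2$. We write $\Gamma^I$ for a word of length $|I|$ in the fields $\partial_{x_i}$ and $R_{ij}$, and set
\[
\langle u,v\rangle_k=\sum_{|I|\le k}\int_{D_0}\Gamma^Iu\,\Gamma^Iv,\qquad \|u\|_k^2=\langle u,u\rangle_k .
\]
This is a norm on $H^k(D_0)$, and $\|u\|_{C^m}\le C\|u\|_{m+d}$. We use the Gagliardo-Nirenberg inequalities and the resulting product, commutator and composition estimates \cite[Chapter 13, \S3]{T}.

\begin{lemma}\label{lem-energy}
Let $c\ge c_0>0$ be a smooth function and $X$ a smooth vector field on $D_0$, with $\|c\|_{C^1}+\|X\|_{C^1}\le K$. For $k\ge1$ there is $C=C(k,c_0,K)$ such that
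\[
\langle c\Delta_\omega u+Xu,u\rangle_k\le-\frac{c_0}2\sum_{|I|\le k}\|\nabla_\omega\Gamma^Iu\|_0^2+C\Big(\|u\|_k^2+\|u\|_{C^2}^2\big(\|c\|_k^2+\|X\|_k^2\big)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem-reg}
Let $a\in C^\infty(D_0)$ be positive, $q\in\bbr^d$ and $\eta>0$. For $g_0\in C^\infty(D_0)$, the problem
\[
a\,\partial_sg+\omega\cdot\nabla_xg=\mu\Delta_\omega g-\nabla_\omega\cdot\big(gF_\eta(\omega,J(g))\big)-(q\cdot\omega)g,\qquad g(0)=g_0,
\]
has a unique solution in $C^\infty([0,\infty)\times D_0)$. For all $m$ and $s_1$, the map $g_0\mapsto g\in C^m([0,s_1]\times D_0)$ is continuous for the norm $\|\cdot\|_{2m+d+2}$.
\end{lemma}

\begin{lemma}\label{lem-speed}
Let $\mathcal K=\{t+|x-x_0|<t_0\}$. Suppose that $u,\nabla_\omega u\in L^2_{loc}(\mathcal K\times\sph)$, that $u=0$ for $t$ below some value, and that
\[
\partial_tu+\omega\cdot\nabla_xu-\mu\Delta_\omega u=-\nabla_\omega\cdot h,\qquad \|h(t,x,\cdot)\|_{L^2(\sph)}\le C\|u(t,x,\cdot)\|_{L^2(\sph)}
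\]
in $\mathcal K$. Then $u=0$.
\end{lemma}

We call $\{0\le t<\Theta(x)\}$ a \emph{past set} if $\Theta$ is $1$-Lipschitz. Such a set is a union of backward cones. We apply Lemma \ref{lem-speed} to the difference $u=f'-f$ of two solutions that agree on $\{t=0\}$ or on a spacelike graph, extended by zero to the past. Then $h=uF_o'+f(F_o'-F_o)$. If $f$ is bounded, the bound on $h$ holds when the two forces are equal, and when both are given by $F_\eta$. It also holds when $|J(f)|$ is bounded below, because
\begin{equation}\label{lip}
|F_o'-F(\omega,J(f))|\le C\,|J(u)|/|J(f)| ,
\end{equation}
including at points where $J(f')=0$.

\section{Profile lemma and a priori estimates}

\subsection{The tilted equation}
Let $p,q\in\bbr^d$ with $|p|<1$, and put $a(\omega)=1-p\cdot\omega$. Since $F$ is homogeneous of degree zero in $J$, the substitution
\begin{equation}\label{subst}
f(t,x,\omega)=e^{q\cdot x}g(\tau,x,\omega),\qquad\tau=t-t_*-p\cdot x,
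\end{equation}
turns \eqref{main} into
\begin{equation}\label{tilt}
a\,\partial_\tau g+\omega\cdot\nabla_xg=Q(J(g))g,\qquad Q(J)g:=\mu\Delta_\omega g-\nabla_\omega\cdot(gF(\omega,J))-(q\cdot\omega)g .
\end{equation}
We consider \eqref{tilt} for $x\in\bbt^d$. Lemma \ref{lem-speed} applies to it through \eqref{subst}, after lifting to $\bbr^d$.

Let $f_*(\omega)$ be a profile with $J(f_*)=0$. If $g$ is close to $f_*$, its flux approximately solves $\dot J=\cV(J)$, where
\begin{equation}\label{V}
\cV(\xi):=J\big(a^{-1}Q(\xi)f_*\big)=b+\int_{\sph}f_*\,\big(F(\omega,\xi)\cdot\nabla_\omega\big)\frac{\omega}{a}\,d\omega
\end{equation}
and
\begin{equation}\label{b}
b=\mu\int_{\sph}\frac\omega a\,\Delta_\omega f_*\,d\omega-\Big(\int_{\sph}\frac{\omega\otimes\omega}{a}f_*\,d\omega\Big)q .
\end{equation}
A \emph{ray} of $\cV$ is a pair $(\Omega,r)\in\sph\times(\bbr\setminus\{0\})$ with $\cV(\Omega)=r\Omega$. It gives the solution $J=r\tau\Omega$ for $r\tau>0$, which enters the origin if $r<0$ and leaves it if $r>0$. The \emph{exponents} of the ray are the eigenvalues of $r^{-1}\bbp_{\Omega^\perp}\cV'(\Omega)$ on $\Omega^\perp$. A transverse perturbation with exponent $\lambda$ behaves like $|\tau|^\lambda$.

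For $p=0$ and constant $\nu$, the exponents of an incoming ray are negative, so the ray is unstable. The next lemma shows that the tilt changes this.

\begin{lemma}[Profile lemma]\label{lem-profile}
Assume $(\mathcal H)$. There are $p,q\in\bbr^d$ with $|p|<1$, and a smooth $f_*>0$ with $J(f_*)=0$, such that $\cV$ has
\begin{enumerate}
\item[(i)] a ray $(\Omega_0,r_0)$ with $r_0<0$, all of whose exponents have real part larger than $1$;
\item[(ii)] $d$ rays $(\Omega_j,r_j)$ with $r_j>0$ and distinct directions, none of whose exponents is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Put $\Psi(\xi)=|\xi|\cV(\xi)$. Rays correspond to solutions of $\Psi(\xi)=r\xi$, and the eigenvalues of $\Psi'(\xi)$ are then $r$ and $r$ times the exponents. This description is invariant under linear conjugation of $\Psi$. If $1$ is not an exponent, $r$ is a simple eigenvalue. By the implicit function theorem, the ray then persists under homogeneous perturbations of $\Psi$ that are $C^1$-small near $\xi$, and its exponents vary continuously.

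It therefore suffices to obtain (i) and (ii) for the last expression in \eqref{V}, with $p=e_d$, with $b$ of our choice, and with $f_*$ an even positive combination of finitely many Dirac masses away from $e_d$. Indeed, we may then replace $p$ by $\beta e_d$ with $\beta<1$ close to $1$, and next replace $f_*$ by a smooth, positive, even function that is weakly close to it. Finally we solve \eqref{b} for $q$, which is possible because the matrix in \eqref{b} is positive definite.

\smallskip
\emph{Step 2: a small-angle limit.} For $p=e_d$ we have
\begin{equation}\label{Psi}
\Psi(\xi)=|\xi|b+\int\nu\Big(\frac{\omega\cdot\xi}{|\xi|}\Big)\Big[\frac{\zeta}{1-\omega_d}+\frac{\zeta_d\,\omega}{(1-\omega_d)^2}\Big]f_*(d\omega),\qquad\zeta=\bbp_{\omega^\perp}\xi .
\end{equation}
Let $\pi$ be a probability measure with finite support in $\bbr^{d-1}\setminus\{0\}$, and let $\tilde b\in\bbr^d$. For small $\alpha>0$ put $L_\alpha(w,z)=(\alpha w,z)$ on $\bbr^{d-1}\times\bbr$, and choose
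\[
\omega^v=\big(\alpha v,\sqrt{1-\alpha^2|v|^2}\big),\qquad f_*=\sum_v\pi(v)(1-\omega^v_d)(\delta_{\omega^v}+\delta_{-\omega^v}),\qquad b=L_\alpha\tilde b .
\]
At $\omega=\omega^v$ and $\xi=L_\alpha(w,z)$ we have $1-\omega_d=\alpha^2|v|^2/2+O(\alpha^4)$ and
\[
\zeta=\big(\alpha(w-zv)+O(\alpha^3),\ -\alpha^2v\cdot(w-zv)+O(\alpha^4)\big).
\]
For $\pm z>0$ we also have $\omega^v\cdot\xi/|\xi|=\pm1+O(\alpha^2)$ and $|\xi|=\pm z+O(\alpha^2)$. The masses at $-\omega^v$ contribute $O(\alpha^2)$ to \eqref{Psi}. All these errors are locally uniform in $(w,z)$, together with their derivatives. Hence, as $\alpha\to0$,
\[
L_\alpha^{-1}\circ\Psi\circ L_\alpha\longrightarrow A_\pm:=\nu(\pm1)A\pm\tilde b\otimes e_d\qquad\text{in }C^1_{loc}(\{\pm z>0\}),
\]
where
\[
A=\sum_v\pi(v)\begin{pmatrix}Id-2v\otimes v/|v|^2&v\\-2v^T/|v|^2&2\end{pmatrix},\qquad\operatorname{tr}A=d-1 .
\]

\emph{Step 3: choice of the spectra.} Let $\pi$ be supported on the coordinate axes, with distinct positive masses $\pi_1,\dots,\pi_{d-1}$ on the different axes. On the $i$-th axis write $v=\lambda e_i$. The convex hull of the hyperbola $\{(\lambda,1/\lambda):\lambda\neq0\}$ is the whole plane, so the averages of $\lambda$ and $1/\lambda$ on each axis can be prescribed at will. Thus, for any $y\in\bbr^{d-1}$, we can arrange that
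\[
A=\begin{pmatrix}\operatorname{diag}(\kappa_i)&y\\\mathbf 1^T&2\end{pmatrix},\qquad\kappa_i=1-2\pi_i,\qquad\mathbf 1=(1,\dots,1).
\]
Then
\[
A_\pm=\nu(\pm1)\begin{pmatrix}\operatorname{diag}(\kappa_i)&y^\pm\\\mathbf 1^T&\beta^\pm\end{pmatrix},\qquad(y^\pm,\beta^\pm)=(y,2)\pm\frac{\tilde b}{\nu(\pm1)} .
\]
By the choice of $y$ and $\tilde b$, the parameters $y^+,y^-,\beta^+,\beta^-$ take any values subject to the single relation
\begin{equation}\label{trace}
\operatorname{tr}A_++\operatorname{tr}A_-=(d-1)(\nu(1)+\nu(-1)).
\end{equation}
The characteristic polynomial of $A_\pm/\nu(\pm1)$ is
\[
\prod_i(\lambda-\kappa_i)\Big[\lambda-\beta^\pm-\sum_i\frac{y_i^\pm}{\lambda-\kappa_i}\Big].
\]
Since the $\kappa_i$ are distinct, partial fractions show that this can be any real monic polynomial of degree $d$. We may therefore give $A_+$ the eigenvalues $-1,\dots,-d$, and $A_-$ the eigenvalues $\rho d,\rho(d+1),\dots,\rho(2d-1)$, where $\rho>0$ is determined by \eqref{trace}.

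No eigenvector $(w,z)$ of $A_\pm$ has $z=0$. Otherwise $w$ would be a non-zero multiple of some $e_i$ with $\mathbf 1\cdot w=0$. So the eigenvalue $-1$ of $A_+$ gives a ray in $\{z>0\}$ with exponents $2,\dots,d$. The eigenvalues of $A_-$ give $d$ rays in $\{z<0\}$ with $r>0$ and with exponents in $(\frac12,2)\setminus\{1\}$. By Step 1, properties (i) and (ii) hold for small $\alpha$.
\end{proof}

We fix such $p,q,f_*$ for the rest of the paper. After a rotation, $\Omega_0$ is the vector given in Theorem \ref{thm1}.

\subsection{A priori estimates up to the front}
We use $\sigma=J(g)\cdot\Omega_0$ as a time variable. A \emph{leaf at level} $\sigma>0$ is a pair $(\varphi,G)\in C^\infty(\bbt^d)\times C^\infty(D_0)$ with $J(G)\cdot\Omega_0\equiv\sigma$. It represents the datum $g=G$ on the graph $\tau=\varphi(x)$. We write $J(G)=\sigma(\Omega_0+W)$, so that $W\perp\Omega_0$, and set
\[
\mathcal N=\|G-f_*\|_{C^4}+\|\nabla\varphi\|_{C^2}+\|W\|_{C^2},\qquad
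\mathcal M_k=\|G\|_{k+2}+\|\nabla\varphi\|_k+\|W\|_k .
\]

\begin{proposition}\label{prop-front}
There is an integer $k_0\ge4$ with the following property. For every small $\delta>0$ there is $\eps(\delta)\in(0,\delta)$, and for every $M$ there is $\sigma_*(\delta,M)\in(0,1)$, such that if $(\varphi_0,G_0)$ is a leaf at level $\sigma_0\le\sigma_*$ with
\begin{equation}\label{hyp}
\mathcal N\le\eps(\delta),\qquad\mathcal M_{k_0}\le M,
\end{equation}
then \eqref{tilt} has a smooth solution $g$ with this datum in a region $\{\varphi_0(x)\le\tau<\varphi_\infty(x)\}$. The first derivatives of $g$ are bounded. The region is foliated by leaves $(\varphi(\sigma),G(\sigma))$, $0<\sigma\le\sigma_0$, which satisfy
\begin{equation}\label{boot}
\mathcal N\le\delta,\qquad C^{-1}\le-\partial_\sigma\varphi\le C,
\end{equation}
with $C$ depending only on $p,q,f_*,\mu,\nu$. As $\sigma\to0$, these leaves converge in $C^\infty$ to a pair $(\varphi_\infty,G_\infty)$ with $J(G_\infty)=0$.
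\end{proposition}

\begin{proof}
We first estimate a smooth solution that is foliated by leaves with $\mathcal N\le\delta$ for $\sigma\in(\sigma_1,\sigma_0]$. The constants $C$ and $C_k$ do not depend on $\delta,M,\sigma_0,\sigma_1$ unless indicated.

\smallskip
\emph{Step 1: the equations in the variables $(\sigma,x,\omega)$.} Let $\nabla$ be the gradient in $x$ at fixed $\sigma$, while $\nabla_x$ and $\partial_{x_i}$ are taken at fixed $\tau$. Put
\[
P=\nabla\varphi,\qquad n=-\partial_\sigma\varphi,\qquad V=\partial_\tau g,\qquad c=\frac{n}{a-\omega\cdot P}.
\]
The chain rule gives $\partial_\sigma=-n\partial_\tau$ and $\nabla=\nabla_x+P\partial_\tau$. Hence
\begin{equation}\label{chain}
a\,\partial_\tau+\omega\cdot\nabla_x=-c^{-1}\partial_\sigma+\omega\cdot\nabla,\qquad
V=\frac{Q(\Omega_0+W)G-\omega\cdot\nabla G}{a-\omega\cdot P}.
\end{equation}
Differentiating $J(G)=\sigma(\Omega_0+W)$, we find
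\begin{equation}\label{nP}
n=-\frac1{\Omega_0\cdot J(V)},\qquad P_i=n\,\Omega_0\cdot J(\partial_{x_i}g),\qquad-\sigma\partial_\sigma W=\Omega_0+W-\frac{J(V)}{\Omega_0\cdot J(V)} .
\end{equation}
Comparison of \eqref{chain} with \eqref{V} yields
\begin{equation}\label{JV}
\|J(V)-\cV(\Omega_0+W)\|_{C^2}\le C\big(\|G-f_*\|_{C^4}+\|P\|_{C^2}\big).
\end{equation}
For small $\delta$ it follows that $2r_0\le\Omega_0\cdot J(V)\le r_0/2$. So $n$ and $c$ are bounded above and below by positive constants.

Let $Y$ be the vector with components $g$, $R_{ij}g$, $\partial_\tau g$ and $\partial_{x_i}g$, regarded as a function of $(\sigma,x,\omega)$, and let $Z=(Y,W)$. By \eqref{chain}, the identity $\nabla_xg=\nabla G-PV$ and the bound $\mathcal N\le\delta$,
\begin{equation}\label{C2}
\|Z\|_{C^2}\le C .
\end{equation}
Differentiating \eqref{tilt} once shows that each component $u$ of $Y$ solves
\[
a\,\partial_\tau u+\omega\cdot\nabla_xu=\mu\Delta_\omega u-F\cdot\nabla_\omega u+h,\qquad F=F(\omega,\Omega_0+W).
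\]
The source $h$ is linear in $Y$ with coefficients smooth in $(\omega,W)$, except that for $u=\partial_\tau g$ and $u=\partial_{x_i}g$ it also contains
\[
-\frac1\sigma\nabla_\omega\cdot\big(g\,\partial_JF(\omega,\Omega_0+W)J(u)\big).
\]
This term involves no derivatives of $Z$, because $J(u)$ and $W$ do not depend on $\omega$, and $\nabla_\omega g$ is a combination of components of $Y$. By \eqref{nP}, $n$ and $P$ are smooth functions of $J(Y)$. We thus obtain the closed system
\begin{equation}\label{system}
-\partial_\sigma Y=c\,(\mu\Delta_\omega Y-F\cdot\nabla_\omega Y-\omega\cdot\nabla Y)+\frac1\sigma\Phi_1,\qquad-\partial_\sigma W=\frac1\sigma\Phi_2 .
\end{equation}
Here $c$, $F$ and $\Phi=(\Phi_1,\Phi_2)$ are fixed smooth functions of $(\sigma,\omega,Z,J(Y))$, evaluated in a fixed compact set on which $0\le\sigma\le1$.

\smallskip
\emph{Step 2: high norms grow at a rate independent of their order.} We claim that there is $\gamma\ge1$, independent of $k$, such that
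\begin{equation}\label{Phi}
\|\Phi\|_k\le\gamma\|Z\|_k+C_k .
\end{equation}
Let $\Phi'$ be the differential of $\Phi$ in its last two arguments. For $1\le|I|\le k$ write
\[
\Gamma^I\Phi=\Phi'\,\Gamma^I(Z,J(Y))+\mathcal E_I .
\]
The function $\Gamma^IJ(Y)$ equals $J(\Gamma^IY)$ if the word contains no rotation, and vanishes otherwise. So the squared $L^2$ norms of the first terms add up to at most $C\|Z\|_k^2$, with $C$ independent of $k$. Each term of $\mathcal E_I$ is a bounded function times a product of derivatives of $(Z,J(Y))$ of total order at most $k$, with no factor of order $k$. We apply the Gagliardo-Nirenberg inequalities to the first derivatives of $(Z,J(Y))$, which are bounded by \eqref{C2}. This gives $\|\mathcal E_I\|_0\le C_k(1+\|Z\|_{k-1})$. By interpolation and \eqref{C2}, the sum of these bounds over $I$ is at most $\|Z\|_k+C_k$. This proves \eqref{Phi}.

The coefficients of the differential operator in \eqref{system} are bounded in $C^1$, and their $H^k$ norms are at most $C_k(1+\|Z\|_k)$. By Lemma \ref{lem-energy}, \eqref{C2} and \eqref{Phi}, the energy $\mathsf E_k=(1+\|Z\|_k^2)^{1/2}$ satisfies
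\[
-\frac{d}{d\sigma}\mathsf E_k\le\Big(\frac\gamma\sigma+C_k\Big)\mathsf E_k+\frac{C_k}\sigma,\qquad\text{hence}\qquad\mathsf E_k(\sigma)\le C_k\mathsf E_k(\sigma_0)\Big(\frac{\sigma_0}\sigma\Big)^\gamma .
\]
By \eqref{chain}, $\mathsf E_k(\sigma_0)$ is bounded in terms of the initial value of $\mathcal M_k$. Now
\[
\|Z\|_{C^m}\le C\|Z\|_0^{1-(m+d)/k}\|Z\|_k^{(m+d)/k},
\]
and therefore
\begin{equation}\label{mild}
\|Z(\sigma)\|_{C^m}\le C\big(k,\mathcal M_k(\sigma_0)\big)\Big(\frac{\sigma_0}\sigma\Big)^{1/2}\qquad\text{whenever }k\ge2\gamma(m+d).
\end{equation}
We fix $k_0\ge2\gamma(4+d)$.

\smallskip
\emph{Step 3: improvement of the low norms.} We have $\partial_\sigma G=-nV$ and $\partial_\sigma P=-\nabla n$. By \eqref{nP} and \eqref{mild},
\[
\|\partial_\sigma G\|_{C^4}+\|\partial_\sigma P\|_{C^2}\le C(1+\|Z\|_{C^4})\le C(M)(\sigma_0/\sigma)^{1/2}.
\]
Write $\eps=\eps(\delta)$. Integrating, and taking $\sigma_*$ small in terms of $\eps$ and $M$, we get
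\[
\|G-f_*\|_{C^4}+\|P\|_{C^2}\le\eps+C(M)\sigma_0\le2\eps .
\]
Let $H=r_0^{-1}\bbp_{\Omega_0^\perp}\cV'(\Omega_0)$ on $\Omega_0^\perp$. We insert \eqref{JV} into the last equation of \eqref{nP} and expand in the Banach algebra $C^2(\bbt^d)$. This gives
\[
-\sigma\partial_\sigma W=(Id-H)W+\mathcal E,\qquad\|\mathcal E\|_{C^2}\le C(\delta^2+\eps).
\]
By Lemma \ref{lem-profile}(i), the constant matrix $Id-H$ has its spectrum in the open left half-plane. Duhamel's formula in the variable $\log(\sigma_0/\sigma)$ yields $\|W\|_{C^2}\le C(\delta^2+\eps)$. If $\delta$ is small, and $\eps$ is a sufficiently small multiple of $\delta$, we conclude that $\mathcal N\le\delta/2$.

\smallskip
\emph{Step 4: conclusion.} Lemma \ref{lem-reg}, in the variable $\tau-\varphi_0(x)$ and with $a-\omega\cdot\nabla\varphi_0$ in place of $a$, gives a smooth solution near the initial leaf. By \eqref{JV} and the implicit function theorem, it is foliated by leaves with $\mathcal N\le\delta$. Let $\sigma_1<\sigma_0$ be the infimum of the levels down to which such a foliated solution exists.

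Suppose that $\sigma_1>0$. By Lemma \ref{lem-speed}, the solution coincides with the global smooth solution of Lemma \ref{lem-reg} with $\eta=\sigma_1/2$. Since $\partial_\tau J\cdot\Omega_0\le r_0/2$ and $\mathcal N\le\delta/2$ on all leaves, the implicit function theorem extends the foliation below $\sigma_1$. This is a contradiction, so $\sigma_1=0$.

Finally, \eqref{mild} holds for every $m$, because the datum is smooth. Hence $\partial_\sigma G$ and $\partial_\sigma\varphi$ are integrable in $\sigma$ with values in every $C^m$, and the leaves converge. The first derivatives of $g$ are bounded by \eqref{C2}.
\end{proof}

\section{Proof of flux vanishing - Theorem \ref{thm1}}

We fix $\delta$ small enough for Proposition \ref{prop-front} and for Proposition \ref{prop-out} below, with $\delta<\frac12\min f_*$ and $|p|+\delta<1$.

\subsection{A reference solution}
Apply Proposition \ref{prop-front}, with $\eps(\delta)/2$ in place of $\delta$, to
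\[
\varphi_0=0,\qquad G_0=f_*+\sigma_0\,d\,|\sph|^{-1}\,\omega\cdot\Omega_0 .
\]
Here $W=0$, so the hypotheses hold for small $\sigma_0$. The solution $\bar g$ is independent of $x$, by uniqueness. After a shift of time it is defined on an interval $[-\tau_0,0)$, where $J(\bar g)\cdot\Omega_0$ is comparable to $|\tau|$ and has negative derivative.

The function $\bar g$ solves a linear parabolic equation on the sphere whose coefficients are bounded in every $C^m(\sph)$, uniformly in $\tau$. By Lemma \ref{lem-energy}, it is bounded in every Sobolev norm. Hence there is $M$ such that every time slice of $\bar g$ is a leaf with
\begin{equation}\label{slice}
\mathcal N\le\eps(\delta)/2,\qquad\mathcal M_{k_0}\le M/2 .
\end{equation}

Fix $|p|<\theta_0<\theta<1$. For small $\ell$, use \eqref{subst} with $t_*=\theta_0\ell$ and set
\[
f^*(t,x,\omega)=e^{q\cdot x}\bar g(\tau,\omega),\qquad f^*_\ell=f^*|_{t=0}.
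\]
On $\{0\}\times\overline B_\ell$ we have $-2\ell\le\tau\le-(\theta_0-|p|)\ell$. So $f_\ell^*$ is defined near $\overline B_\ell\times\sph$ and satisfies the bounds in the theorem.

\subsection{Perturbation of the data}
Choose $\tau_1<0$ so close to zero that
\[
2|\tau_1|<(\theta_0-|p|)\ell,\qquad\bar\sigma:=J(\bar g(\tau_1))\cdot\Omega_0\le\sigma_*(\delta,M).
\]
One more smallness condition on $|\tau_1|/\ell$ is imposed below. On the past set $\mathcal P=\cC\cap\{\tau<\tau_1/2\}$ we have $|J(f^*)|\ge2\eta$ for some $\eta>0$.

Let $\chi\in C_c^\infty(B_\ell)$ equal $1$ on $\overline B_{\theta\ell}$, and let $f_0\in\mathcal O_\ell$. Denote by $\tilde f$ and $\tilde f^*$ the solutions of Lemma \ref{lem-reg} with $a=1$, $q=0$ and data $\chi f_0$ and $\chi f^*_\ell$. Lemma \ref{lem-speed} gives $\tilde f^*=f^*$ in $\mathcal P$. We take $k=2(k_0+3)+d+2$. Then $\tilde f-\tilde f^*$ is as small as we wish in $C^{k_0+3}([0,2\ell]\times D_0)$, provided $\eps_\ell$ is small. In particular, $\tilde f$ is a positive classical solution of \eqref{main} in $\mathcal P$, with flux bounded away from zero.

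On the slab $2\tau_1\le\tau\le\tau_1/2$, $x\in\bbt^d$, define
\[
\hat g=\bar g+\chi e^{-q\cdot x}(\tilde f-\tilde f^*).
\]
This makes sense because $0<t<2\ell$ on the part of the slab over $\overline B_\ell$. The function $\hat g$ is close to $\bar g$ in $C^{k_0+3}$, and $e^{q\cdot x}\hat g=\tilde f$ on the part of the slab in $\mathcal P$. By the implicit function theorem, $\{J(\hat g)\cdot\Omega_0=\bar\sigma\}$ is a smooth graph $\tau=\varphi_0(x)$, with $\varphi_0$ close to $\tau_1$ in $C^{k_0+3}$. Let $G_0$ be the restriction of $\hat g$ to this graph. By \eqref{slice}, the leaf $(\varphi_0,G_0)$ satisfies \eqref{hyp} if $\eps_\ell$ is small.

\subsection{The solution up to the front}
Let $g$, $\varphi_\infty$ and $G_\infty$ be given by Proposition \ref{prop-front}, and define
\[
T(x)=\theta_0\ell+p\cdot x+\varphi_\infty(x).
\]
By \eqref{boot}, $|\nabla T|\le|p|+\delta<1$ and $|\varphi_\infty|\le C|\tau_1|$. If $|\tau_1|/\ell$ is small, then $T>0$ on $\overline B_\ell$ and $T(0)<\theta\ell$.

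In $\cC^-$, set $f^-=\tilde f$ where $\tau\le\varphi_0$, and $f^-=e^{q\cdot x}g$ where $\tau\ge\varphi_0$. The two solutions agree on the initial leaf. By Lemma \ref{lem-speed} they also agree slightly beyond it, so $f^-$ is smooth. It is positive and Lipschitz, and it has the trace $e^{q\cdot x}G_\infty$ on $\Sigma$. Beyond the initial leaf, \eqref{boot} shows that $|J(g)|$, $\sigma$ and $T(x)-t$ are comparable. Before it, $|J(f^-)|$ and $T(x)-t$ are bounded above and below. This proves (i).

Every point of the past set $\cC^-$ lies in a backward cone on which $|J(f^-)|$ is bounded below. Assertion (ii) therefore follows from \eqref{lip} and Lemma \ref{lem-speed}. \qed

\section{Proof of non-uniqueness - Theorem \ref{thm2}}

\subsection{Classical continuations}
In the variable $s=\tau-\varphi_\infty(x)=t-T(x)$, with $\tilde a=a-\omega\cdot\nabla\varphi_\infty$, the problem beyond the front is
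\begin{equation}\label{out}
\tilde a\,\partial_sg+\omega\cdot\nabla_xg=Q(J(g))g,\qquad g|_{s=0}=G_\infty .
\end{equation}

\begin{proposition}\label{prop-out}
Let $\varphi_\infty$ and $G_\infty$ be smooth, with $J(G_\infty)=0$ and $\|G_\infty-f_*\|_{C^4}+\|\nabla\varphi_\infty\|_{C^0}\le\delta$. If $\delta$ is small, there is $s_0>0$ such that \eqref{out} has $d$ positive solutions $g^1,\dots,g^d$ on $[0,s_0]\times D_0$ that are Lipschitz, and classical for $s>0$. They satisfy
\[
J(g^j)=s\,r_j(x)\Omega_j(x)+O(s^2),
\]
where $r_j(x)>0$ and $\Omega_j(x)\in\sph$ are smooth, and the $\Omega_j(x)$ are pairwise distinct.
\end{proposition}

\begin{proof}
The field
\[
\cV_x(\xi)=J\Big(\tilde a^{-1}\big(Q(\xi)G_\infty-\omega\cdot\nabla_xG_\infty\big)\Big)
\]
is smooth in $x$ and lies within $C\delta$ of $\cV$ in $C^1(\sph)$. By Lemma \ref{lem-profile}(ii) and the implicit function theorem, it has $d$ rays $(\Omega_j(x),r_j(x))$. They depend smoothly on $x$, have $r_j>0$ and distinct directions, and have no positive integer exponent. Fix $j$ and put $\xi(x)=r_j(x)\Omega_j(x)$, so that $\cV_x(\xi)=\xi$. The eigenvalues of $\cV_x'(\xi)$ are $0$ and the exponents.

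\smallskip
\emph{Step 1: a formal solution.} We look for $g^{(N)}=\sum_{i=0}^Ns^ig_i$, with $N\ge2$ and
\[
g_0=G_\infty,\qquad g_1=\tilde a^{-1}\big(Q(\xi)g_0-\omega\cdot\nabla_xg_0\big).
\]
Then $J(g_1)=\xi$. By homogeneity,
\[
F\big(\omega,J(g^{(N)})\big)=F\big(\omega,\xi+sJ(g_2)+s^2J(g_3)+\cdots\big),
\]
which is smooth up to $s=0$. The terms of order $s^0$ in \eqref{out} cancel. For $i\ge1$, the terms of order $s^i$ cancel if
\begin{equation}\label{rec}
(i+1)g_{i+1}+\tilde a^{-1}\nabla_\omega\cdot\big(g_0\,\partial_JF(\omega,\xi)J(g_{i+1})\big)=h_i,
\end{equation}
where $h_i$ is a smooth function determined by $g_0,\dots,g_i$. Taking the flux of \eqref{rec} gives
\[
\big((i+1)Id-\cV_x'(\xi)\big)J(g_{i+1})=J(h_i).
\]
The matrix is invertible. So this equation determines $J(g_{i+1})$, and \eqref{rec} then defines a smooth $g_{i+1}$ with that flux. Thus $g^{(N)}$ solves \eqref{out} up to an error that is $O(s^N)$ in every Sobolev norm.

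\smallskip
\emph{Step 2: correction.} Let $m=d+5$. For $0<s_1<s_0$, we look for a solution $g^{(N)}+u$ on $[s_1,s_0]$ with $u(s_1)=0$. Suppose that $\|u\|_m\le s^2$. If $s_0$ is small, depending on $N$ but not on $s_1$, then $\|g^{(N)}-g_0\|_{m+1}\le1$, and both
\[
\xi^N=J(g^{(N)})/s\qquad\text{and}\qquad\xi^N+J(u)/s
\]
stay in a fixed small neighborhood of $\xi$ in $H^m$. In particular the flux does not vanish. So Lemma \ref{lem-reg}, with $\eta\ll s_1$, provides a smooth solution for as long as $\|u\|_m\le s^2$. It satisfies
\[
\tilde a\,\partial_su+\omega\cdot\nabla_xu=Q\big(\xi^N+J(u)/s\big)u-\nabla_\omega\cdot\Big(g^{(N)}\big[F(\omega,\xi^N+J(u)/s)-F(\omega,\xi^N)\big]\Big)+O(s^N).
\]
The second term on the right has $H^m$ norm at most $C\|u\|_m/s$, since the $\omega$-divergence does not act on $J(u)$. This constant $C$, and the $H^m$ bounds on the coefficients of $Q$, do not depend on $N$. Lemma \ref{lem-energy} therefore gives
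\[
\frac d{ds}\|u\|_m\le\frac{\gamma'}s\|u\|_m+C_Ns^N,
\]
with $\gamma'$ independent of $N$. Fix $N\ge\gamma'+2$. Then $\|u\|_m\le C_Ns^{N+1}\le s^2/2$ if $s_0$ is small. By continuity, $u$ exists on all of $[s_1,s_0]$ and obeys this bound.

Extend $u$ by zero to $[0,s_1]$. By the equation, $\partial_su$ is bounded in $H^{m-2}$ uniformly in $s_1$. Along a sequence $s_1\to0$, the functions $u$ thus converge in $C([0,s_0];H^{m-1})\subset C([0,s_0];C^4)$. The limit gives a solution $g^j=g^{(N)}+u$ with the stated regularity and with $J(g^j)=s\xi+O(s^2)$. It is positive for small $s_0$, because $G_\infty>0$.
\end{proof}

We set $f^j=f^-$ in $\cC^-$ and $f^j=e^{q\cdot x}g^j$ in $\cC\cap\{0\le s<s_0\}$. The traces on $\Sigma$ agree, so $f^j$ is Lipschitz and solves \eqref{main} weakly across $\Sigma$. This proves (i), with $\xi_j=e^{q\cdot x}r_j\Omega_j$.

\subsection{Extension to global weak solutions}
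The next lemma rests on a standard velocity averaging argument \cite{GLPS}.

\begin{lemma}\label{lem-ext}
Let $\mathcal R\subset\cC$ be a past set. Let $f^\sharp$ be a bounded, locally Lipschitz solution of \eqref{main} in $\mathcal R$ with datum $f_0$ and with $J(f^\sharp)\ne0$ almost everywhere. Then there is a global weak solution with datum $f_0$ that equals $f^\sharp$ in $\mathcal R$.
\end{lemma}

\begin{proof}
We use the linear theory of \cite[Lemma 4.1 and Appendix]{GK}, whose proof requires only $|z|\le1$. For measurable $z:(0,\infty)\times U\to\overline B_1$, the linear equation with force $\mathsf F(\omega,z)$ and datum $f_0$ has a unique solution $f\ge0$. This solution conserves mass, and
\begin{equation}\label{lin}
\|f(t)\|_{L^\infty}+\|\nabla_\omega f\|_{L^2((0,t)\times D)}\le Ce^{Ct}
\end{equation}
uniformly in $z$.

Given $y\in L^2((0,t_1)\times U;\bbr^d)$, take $z=J(f^\sharp)/|J(f^\sharp)|$ in $\mathcal R$ and $z=\Omega_\eta(y)$ elsewhere. For the solutions $f,f'$ corresponding to $y,y'$, the $L^2$ energy estimate and \eqref{lin} give
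\[
\|J(f-f')(t)\|_{L^2}^2\le C(\eta,t_1)\int_0^t\|y-y'\|^2_{L^2}\,dt' .
\]
So $y\mapsto J(f)$ has a unique fixed point for every $t_1$. We call the resulting global solution $f_\eta$. By Lemma \ref{lem-speed}, $f_\eta=f^\sharp$ in $\mathcal R$.

Let $u$ be $f_\eta$ multiplied by a smooth cutoff in $(t,x)$ with small support in $\{t>0\}$. Then $u$ is bounded in $L^2_{t,x}H^1_\omega$, and $h=(\partial_t+\omega\cdot\nabla_x)u$ is bounded in $L^2_{t,x}H^{-1}_\omega$. Take the Fourier transform in $(t,x)$, with dual variable $\zeta$. The measure of $\{\omega:|\zeta\cdot(1,\omega)|\le2\eps|\zeta|\}$ tends to zero with $\eps$, uniformly in $\zeta\neq0$. Split the sphere smoothly into this set and the set $\{|\zeta\cdot(1,\omega)|\ge\eps|\zeta|\}$, and use $\hat h=i\zeta\cdot(1,\omega)\hat u$ on the latter. For smooth $\psi(\omega)$ we obtain
\[
\Big|\int\hat u\,\psi\,d\omega\Big|\le o_{\eps\to0}(1)\|\hat u\|_{L^2_\omega}+\frac{C_\eps}{|\zeta|}\|\hat h\|_{H^{-1}_\omega}.
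\]
Hence the averages $\int u\psi\,d\omega$ are relatively compact in $L^2$. Expanding in spherical harmonics and using the $H^1_\omega$ bound, we see that $(f_\eta)$ is relatively compact in $L^2_{loc}$.

Along a sequence $\eta\to0$, we therefore have $f_\eta\to f$ in $L^2_{loc}$ and $J(f_\eta)\to J(f)$ almost everywhere. The forces converge weakly-$*$ to a field $F_o$ with values in the closed convex set $\mathcal F$. On $\{J(f)\ne0\}$ they converge almost everywhere to $F(\omega,J(f))$. We may thus pass to the limit in \eqref{weak}, and $f$ is the required solution.
\end{proof}

\subsection{End of the proof}
Assertion (ii) is Lemma \ref{lem-ext} with $\mathcal R=\cC\cap\{t<T(x)+s_0\}$. For (iii), put $\kappa=1-|p|-\delta$ and
\[
\Theta_j(x)=\min\big\{\theta\ell-|x|,\ T(x)+s_0,\ T(x)+\kappa\operatorname{dist}(x,E_j^c)\big\},\qquad\mathcal R_j=\{0\le t<\Theta_j(x)\}.
\]
The functions $\Theta_j$ are $1$-Lipschitz, and so is their maximum. Thus $\mathcal R=\bigcup_j\mathcal R_j$ is a past set. The set $\mathcal R_j$ is a neighborhood of $\Sigma\cap\{x\in E_j\}$. Since the $E_j$ are disjoint, two different sets $\mathcal R_j$ meet only in $\cC^-$, where all the $f^j$ coincide. Hence $f^\sharp=f^j$ on $\mathcal R_j$ defines a solution in $\mathcal R$, and Lemma \ref{lem-ext} extends it.

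Finally, take $E_1=B_\ell\cap\{x_1<\lambda\}$ and $E_2=B_\ell\cap\{x_1>\lambda\}$, with the other sets empty. Since $\xi_1\ne\xi_2$ and $(T(0),0)\in\Sigma$, different small values of $\lambda$ give different solutions. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega_0$ be the direction of $J(f^\flat)$ at $x=0$. For small $\ell$ we have $J(f^\flat)\cdot\Omega_0>0$ in $B_{2\ell}$. Choose a cutoff $0\le\chi\le1$ equal to $1$ on $\overline B_\ell$ and supported in the part of $B_{2\ell}$ where $f_\ell^*$ is defined. The datum $\chi f_\ell^*+(1-\chi)f^\flat$ is smooth, positive and bounded uniformly in $\ell$. Its flux vanishes nowhere, and it lies within $C\ell^d$ of $f^\flat$ in $L^1$. A small $C^k$ neighborhood of it has the same properties and is contained in $\mathcal O_\ell$. The solutions of Theorem \ref{thm2} differ inside $\cC$, hence before time $\ell$.
\end{proof}

\section{Conclusion}

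For the Kolmogorov-Vicsek equation with local interactions, the vanishing of the flux on a hypersurface and the loss of uniqueness are both stable under smooth perturbations of the data. This holds in all dimensions, for all noise strengths and for all smooth positive interaction frequencies. Beyond the front, the evolution can be determined only by information that the equation does not contain, and it is natural to ask which continuation the underlying particle system selects.

Two questions are not settled here. We do not know whether the global extensions of Lemma \ref{lem-ext} have non-zero flux almost everywhere outside the region where they are prescribed. Also, the construction uses the locality of the interaction, and it leaves open whether uniqueness is generic for the nonlocal model with a smooth kernel.

\appendix
\section{Proof of Lemmas \ref{lem-energy}, \ref{lem-reg} and \ref{lem-speed}}

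\begin{proof}[Proof of Lemma \ref{lem-energy}]
Put $\mathcal D^2=\sum_{|I|\le k}\|\nabla_\omega\Gamma^Iu\|_0^2$. The commutator of $R_{ij}$ with a word is a combination of words of the same length, so $\|\Delta_\omega u\|_{k-1}\le C(\mathcal D+\|u\|_k)$. For $|I|\le k$ and $v=\Gamma^Iu$,
\[
\Gamma^I(c\Delta_\omega u+Xu)=c\Delta_\omega v+Xv+[\Gamma^I,c]\Delta_\omega u+[\Gamma^I,X]u .
\]
The commutator estimates give
\[
\|[\Gamma^I,c]\Delta_\omega u\|_0+\|[\Gamma^I,X]u\|_0\le C\big(\mathcal D+\|u\|_k+(\|c\|_k+\|X\|_k)\|u\|_{C^2}\big).
\]
Integration by parts gives
\[
\int_{D_0} v\,(c\Delta_\omega v+Xv)\le-c_0\|\nabla_\omega v\|_0^2+C\big(\|\nabla_\omega v\|_0+\|v\|_0\big)\|v\|_0 .
\]
We sum over $I$ and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-reg}]
Let $m\ge d+2$, and first replace $gF_\eta$ by a given tangent field $h$. By Lemma \ref{lem-energy} and one integration by parts in $\omega$, the resulting linear equation obeys
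\[
\frac d{ds}\|g\|_m^2\le C\big(\|g\|_m^2+\|h\|_m^2\big).
\]
The same bound holds after adding $\eps\Delta_xg$ to $\partial_sg$, so the linear problem is solvable by parabolic approximation. The map $g\mapsto gF_\eta(\omega,J(g))$ is Lipschitz on bounded sets of $H^m$, and
\[
\|gF_\eta(\omega,J(g))\|_m\le C(\|g\|_{L^\infty})\|g\|_m .
\]
Picard iteration gives a unique local solution with locally Lipschitz dependence in $H^m$. The fields $F_\eta$ and $\nabla_\omega\cdot F_\eta$ are bounded independently of $g$, so the maximum principle gives $\|g(s)\|_{L^\infty}\le e^{Cs}\|g_0\|_{L^\infty}$. Every $H^m$ norm therefore stays finite, and the solution is global. Time derivatives are obtained from the equation, at the cost of two derivatives in $(x,\omega)$ each.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-speed}]
The argument is the usual one; compare \cite[Section 2]{BF}. Mollification in $(t,x)$ commutes with the left-hand side of the equation. It justifies, in the sense of distributions in $\mathcal K$,
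\[
\partial_t\int u^2d\omega+\nabla_x\cdot\int\omega u^2d\omega=\int\big(2h\cdot\nabla_\omega u-2\mu|\nabla_\omega u|^2\big)d\omega\le C_1\int u^2d\omega .
\]
Let $\chi\ge0$ be smooth, non-increasing and zero on $[t_0-\eps,\infty)$. Since $|\omega|=1$, we have $(\partial_t+\omega\cdot\nabla_x)\chi(t+|x-x_0|)\le0$. Testing with $e^{-(C_1+1)t}\chi(t+|x-x_0|)$ gives
\[
\int e^{-(C_1+1)t}\chi(t+|x-x_0|)\,u^2\,dt\,dx\,d\omega\le0 .
\]
As $\chi$ and $\eps$ are arbitrary, $u=0$ in $\mathcal K$.
\end{proof}

\end{document}
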